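\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{enumitem}
\usepackage{hyperref}

\title[Connes--Kasparov for $q$-deformed $\mathrm{SL}(2,\mathbb{R})$]{A short proof of the Connes--Kasparov isomorphism for $q$-deformed $\mathrm{SL}(2,\mathbb{R})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Kc}{\mathfrak{K}}
\newcommand{\KT}{\mathrm{K}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\begin{abstract}
Gaudillot-Estrada embedded the C*-algebra of a rotation groupoid of the $2$-sphere into the reduced C*-algebra of $q$-deformed $\mathrm{SL}(2,\R)$, and proved that this embedding is an isomorphism in K-theory. We give a short proof. The Weierstrass approximation theorem identifies both algebras with algebras of matrix-valued functions on subsets of the real line. The embedding is then the identity on a common ideal, and it is unitriangular on the $\KT_0$ groups of the quotients. The same description gives the Mackey bijection and realizes the two-parameter deformation inside a constant field.
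\end{abstract}

\maketitle

A semisimple Lie group $G$ with maximal compact subgroup $K$ contracts to the motion group $G_0=K\ltimes(\mathfrak g/\mathfrak k)$. Mackey \cite{Mackey} proposed that the representations of the two groups should correspond. Higson \cite{Higson}, for complex groups, and Afgoustidis \cite{AfgBij,AfgCK}, for real groups, made this precise and deduced that the contraction preserves the K-theory of the reduced C*-algebras. This last statement is a form of the Connes--Kasparov isomorphism. Clare, Higson and Rom\'an \cite{CHR} showed that the isomorphism is induced by an embedding $C^*(G_0)\hookrightarrow C^*_r(G)$, whose mapping cone field is the field of the contraction.

A quantum version for complex groups is due to Monk and Voigt \cite{MV}. For $G=\mathrm{SL}(2,\R)$ and $q>0$, $q\neq1$, De Commer and Dzokou Talla \cite{DCDT1,DCDT2} constructed a $q$-deformation together with its regular representation, and hence a reduced C*-algebra $C^*_{q,r}(G)$. De Commer \cite{DCind} determined the spectrum of this algebra. In \cite{GE2}, Gaudillot-Estrada found that the role of $G_0$ is now played by the groupoid $G_0^\star$ of the action of $\mathrm{SO}(2)$ on the sphere $\mathrm{SO}(2)\backslash\mathrm{SU}(2)$. He built a continuous field in two parameters $(q,t)$, whose restriction to a fixed $q\neq 1$ is the mapping cone field of an embedding
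$$\alpha_0: C^*(G_0^\star)\hookrightarrow C^*_{q,r}(G).$$
He proved that $\alpha_0$ determines a continuous bijection between the spectra and, as an analogue of the Connes--Kasparov isomorphism, that
$$\KT_*(\alpha_0):\KT_*(C^*(G_0^\star))\longrightarrow \KT_*(C^*_{q,r}(G))$$
is an isomorphism.

We reprove these results, the last of which is Theorem~\ref{CK} below. In \cite{GE2}, the two algebras are identified by means of a theory of constrained fields of Hilbert spaces and the Stone--Weierstrass theorem for postliminal C*-algebras. Their K-theories are then compared by Higson's method, which uses an infinite filtration by minimal $K$-types, Morita equivalences for each subquotient, an induction and a direct limit. We replace the first step by polynomial approximation of one matrix entry at a time (Lemma~\ref{generation}), and the second by one application of the five lemma. About the quantum group we assume only the formulas for its representations and De Commer's theorem. Both predate \cite{GE2}, are also its starting point, and are stated in Section~\ref{quantum}.

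The closest precedent for our second step is the work of Bradd, Higson and Yuncken \cite{BHY} on real reductive groups. They filter the group C*-algebras by the imaginary part of the infinitesimal character, and they relate the Connes--Kasparov isomorphism to Vogan's theorem on the minimal $K$-types of tempered representations with real infinitesimal character. Afgoustidis and Clare \cite{AC} studied the embedding of \cite{CHR} along that filtration. Our ideal and our triangular matrix are $q$-analogues of the rank one case of these ideas. The possibility of computing the groups $\KT_*(C^*_{q,r}(G))$ directly is mentioned at the end of \cite{GE2}; here the map $\KT_*(\alpha_0)$ is treated directly as well.

Section 1 proves the approximation lemma and introduces two model algebras. Section 2 identifies $C^*(G_0^\star)$ and $C^*_{q,r}(G)$ with these models. Section 3 constructs the continuous fields, and Section 4 establishes the properties of $\alpha_0$. The proof of Theorem~\ref{CK} uses Sections 1 and 2 only.

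Throughout, $G=\mathrm{SL}(2,\R)$, $K=\mathrm{SO}(2)$ and $U=\mathrm{SU}(2)$. We write $(\xi_n)$ for the standard basis of $\ell^2(\Z)$, $E_{mn}$ for the matrix units and $\Kc$ for the compact operators. For $F\subset\Z$, we write $P_F$ for the projection onto $\ell^2(F)$ and $\Kc_F=P_F\Kc P_F$. Direct sums of C*-algebras are $c_0$-sums.

\section{Preliminaries on block algebras}

\subsection{An approximation lemma}
By a \emph{block} we mean a non-empty subset of $\Z$ consisting of all the integers of a given parity in some interval, bounded or not.

\begin{definition}
Let $Y$ be a locally compact Hausdorff space, with a family of disjoint blocks attached to each of its points. The associated \emph{block algebra} is the C*-algebra of all $f\in C_0(Y,\Kc)$ such that the matrix entry $f_{mn}(y)$ is zero unless some block at $y$ contains both $m$ and $n$. We denote by $Y_n$ the set of points at which some block contains $n$.
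\end{definition}

\begin{lemma}\label{generation}
Assume that every $Y_n$ is compact, and let $h:Y\to\R$ be continuous and injective. Let $D$ be a C*-subalgebra of the block algebra which contains, for each $n\in\Z$, the elements
$$\mathbf 1_{Y_n}E_{nn},\qquad h\mathbf 1_{Y_n}E_{nn},\qquad w_nE_{n+2,n},$$
where $w_n$ is a function such that $w_n(y)\neq0$ whenever $n$ and $n+2$ share a block at $y$. Then $D$ is the whole block algebra.
\end{lemma}

\begin{proof}
Since $h$ embeds $Y_n$ in $\R$, the Weierstrass theorem shows that $D$ contains $gE_{nn}$ for every $g\in C(Y_n)$, extended by zero. Let $f$ be in the block algebra. We claim that $f_{mn}E_{mn}\in D$ for all $m,n$. The case $m=n$ has just been settled, and $f_{mn}=0$ if $m-n$ is odd. Taking adjoints, we may thus assume that $m-n$ is positive and even.

Put $w=w_{m-2}\cdots w_{n+2}w_n$, so that $wE_{mn}\in D$. For $\epsilon>0$, the algebra $D$ contains
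$$(wE_{mn})\Big(\frac{\overline w f_{mn}}{|w|^2+\epsilon}E_{nn}\Big)=\frac{|w|^2}{|w|^2+\epsilon}\,f_{mn}E_{mn}.$$
If $f_{mn}(y)\neq0$, then $n,n+2,\dots,m$ share a block at $y$, so $w(y)\neq0$. Hence $\epsilon|f_{mn}|/(|w|^2+\epsilon)$ decreases pointwise to $0$ as $\epsilon\to0$. It does so uniformly, by Dini's theorem on $Y_n$, and the claim follows. Finally, $f$ has relatively compact range in $\Kc$, so it is the uniform limit of its truncations $\sum_{|m|,|n|\leq N}f_{mn}E_{mn}$.
\end{proof}

\subsection{Two model algebras}
Consider the blocks
$$F_0=2\Z,\qquad F_m=\{m,m+2,m+4,\dots\},\qquad F_{-m}=-F_m\qquad(m\geq1).$$
Let $A$ be the block algebra over $[-1,1]$ and $B$ the block algebra over
$$\Omega=[-1,1]\cup\Z$$
defined by the following table.
\begin{center}
\begin{tabular}{|c|c|c|c|}
\cline{2-4}
\multicolumn{1}{c|}{} & $|x|<1$ & $|x|=1$ & $|x|\geq2$\\
\hline
blocks of $A$ at $x$ & $2\Z,\ 2\Z+1$ & all singletons & \\
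\hline
blocks of $B$ at $x$ & $2\Z,\ 2\Z+1$ & $F_0,\ F_1,\ F_{-1}$ & $F_x,\ F_{-x}$\\
\hline
\end{tabular}
\end{center}
The set $\Omega_n$ consists of $[-1,1]$ and finitely many integers, so it is compact and open in $\Omega$. If $a\in A$, then $a(1)$ and $a(-1)$ are diagonal compact operators. The formula
$$j(a)(x)=\begin{cases}a(x)&(|x|\leq1)\\ a(\sgn x)\,P_{F_x\cup F_{-x}}&(|x|\geq2)\end{cases}$$
therefore defines an injective morphism $j:A\to B$.

Both algebras contain the ideal $I=C_0\big((-1,1),\Kc_{2\Z}\oplus\Kc_{2\Z+1}\big)$, and $j$ is the identity on it. This gives a commutative diagram
\begin{equation}\label{diagram}
\begin{tikzcd}
0\ar[r]& I\ar[r]\ar[d,equal]& A\ar[r,"\chi"]\ar[d,"j"]& \displaystyle\bigoplus_{\sigma=\pm1}\bigoplus_{n\in\Z}\C\ar[r]\ar[d,"\bar\jmath"]&0\\
0\ar[r]& I\ar[r]& B\ar[r,"\omega"]& \displaystyle\bigoplus_{\sigma=\pm1}\bigoplus_{m\in\Z}\Kc_{F_m}\ar[r]&0.
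\end{tikzcd}
\end{equation}
Here $\chi_{\sigma,n}(a)=a_{nn}(\sigma)$, and $\omega_{\sigma,m}(b)$ is the restriction to $\ell^2(F_m)$ of the value of $b$ at $\sigma\max(1,|m|)$. The rows are exact: $\chi$ and $\omega$ record all the values taken outside $(-1,1)$, and they are onto because the values at $\pm1$ can be joined by linear interpolation. From the definition of $j$ we read off
\begin{equation}\label{branching}
\omega_{\sigma,m}\circ j=\bigoplus_{n\in F_m}\chi_{\sigma,n}.
\end{equation}

\section{The deformed C*-algebras and their Fourier transforms}

Fix a homeomorphism $\lambda$ from $[-1,1]$ onto the upper or the lower closed half of the unit circle, with $\lambda(\pm1)=\pm1$. One may take $\lambda(x)=x+i\sqrt{1-x^2}$ everywhere except in Section~\ref{twoparam}.

\subsection{The quantized group}\label{quantum}
Let $Q>0$, $Q\neq1$, and put $c_n=Q^n+Q^{-n}$. The quantized Hecke algebra $R_Q(\mathfrak g,K)$ is a $*$-algebra spanned by the products $ye_n$. Here $(e_n)_{n\in\Z}$ are mutually orthogonal projections, and $y$ runs over the words, including the empty one, in the generators $X$, $X^*$, $Z=Z^*$ of the quantum sphere; see \cite[\S2]{GE1}. Set
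$$T_n=Q^{-1}X+QX^*+(Q^n-Q^{-n})Z,\qquad T_n^\pm=Q^{\pm n}X-Q^{\mp n}X^*\mp c_1Z.$$
We use the following two results, stated in the notation of \cite[\S2.3]{GE2}.

\begin{enumerate}[label=(R\arabic*),leftmargin=1.1cm]
\item \emph{The induced modules} (\cite[\S\S6--7]{GE1}, \cite{DCDT1}). For $z\in\C^\times$, the sum $V(z)$ of the even and odd induced $R_Q(\mathfrak g,K)$-modules has a basis $(\zeta_n)_{n\in\Z}$ such that $e_n$ is the coordinate projection onto $\C\zeta_n$ and
\begin{equation}\label{action}
T_n\zeta_n=(z+z^{-1})\zeta_n,\qquad T_n^\pm\zeta_n=(zQ^{1\pm n}-z^{-1}Q^{-1\mp n})\zeta_{n\pm2}.
\end{equation}
If $|z|=1$, then $V(z)$ is unitary, with $\Vert\zeta_n\Vert^2=2/c_n$. If $z=\pm Q^{k-1}$ for an integer $k\geq2$, then the $\zeta_n$ with $n\in F_k$, and those with $n\in F_{-k}$, span two unitarizable submodules, called discrete series.

\item \emph{The support of the regular representation} (\cite[Theorem 5.1]{DCind}, with parameters matched as in \cite[\S7]{GE1}). The norm of the image of an element of $R_Q(\mathfrak g,K)$ in $C^*_{Q,r}(G)$ is the supremum of its norms in the discrete series and in the $V(z)$ with $|z|=1$, $\operatorname{Im}z\geq0$.
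\end{enumerate}
The image of $R_Q(\mathfrak g,K)$ is dense in $C^*_{Q,r}(G)$ by definition. The lower half circle may be used in (R2) instead of the upper one. Indeed, for $|z|=1$, replacing $z$ by $\bar z$ conjugates the coefficients in \eqref{action}, and a diagonal unitary undoes this change.

Put $z(x)=\lambda(x)$ for $|x|\leq1$, and $z(x)=\sgn(x)Q^{|x|-1}$ for the other $x\in\Omega$. Let $\pi_x$ be the module $V(z(x))$ in the first case, and the sum of its two discrete series in the second. The $\zeta_n$ occurring in $\pi_x$ are orthogonal, since the $e_n$ are self-adjoint. Identifying $\zeta_n/\Vert\zeta_n\Vert$ with $\xi_n$, we let $\pi_x$ act on $\ell^2(\Z)$, by zero on the remaining basis vectors.

\begin{proposition}\label{FourierQ}
The formula $\Phi_Q(a)(x)=\pi_x(a)$ defines an isomorphism $\Phi_Q:C^*_{Q,r}(G)\to B$.
\end{proposition}

\begin{proof}
By (R2), $\Phi_Q$ is an isometric morphism into the bounded operator-valued functions on $\Omega$. Let $D$ be its image. The linear system expressing $T_n,T_n^+,T_n^-$ in terms of $X,X^*,Z$ has determinant $-c_{n-1}c_nc_{n+1}\neq0$. So $Xe_n$, $X^*e_n$ and $Ze_n$ are linear combinations of $T_ne_n$ and $T_n^\pm e_n$. Each $ye_n$ is a finite sum $\sum_m e_mye_n$, so induction on the length of $y$ shows that $D$ is generated by
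$$\Phi_Q(e_n)=\mathbf 1_{\Omega_n}E_{nn},\qquad \Phi_Q(T_ne_n)=h\mathbf 1_{\Omega_n}E_{nn},\qquad \Phi_Q(T_n^\pm e_n)=w_n^\pm E_{n\pm2,n}.$$
Here $h=z+z^{-1}$ and
$$w_n^\pm(x)=\frac{\Vert\zeta_{n\pm2}\Vert}{\Vert\zeta_n\Vert}\big(z(x)Q^{1\pm n}-z(x)^{-1}Q^{-1\mp n}\big)$$
if $\zeta_n$ and $\zeta_{n\pm2}$ both occur in $\pi_x$, while $w_n^\pm(x)=0$ otherwise. The function $w_n^\pm$ is supported in $\Omega_n$. It is continuous, because the norms are constant on $[-1,1]$ and the other points of $\Omega$ are isolated.

The bracket vanishes exactly when $z(x)^2=Q^{-2(1\pm n)}$. For $|x|\leq1$, this means that $|x|=1$ and $\{n,n\pm2\}=\{-1,1\}$. For $|x|\geq2$, it means that $n=\mp|x|$, and then $\zeta_{n\pm2}$ does not occur in $\pi_x$. Thus $w_n^\pm(x)\neq0$ if and only if $n$ and $n\pm2$ share a block of $B$ at $x$. In particular $D\subset B$.

Finally, $h$ is injective: it maps $[-1,1]$ bijectively onto $[-2,2]$, and $h(x)=\sgn(x)c_{|x|-1}$ for $|x|\geq2$, where $2<c_1<c_2<\cdots$. Lemma~\ref{generation} gives $D=B$.
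\end{proof}

\subsection{The groupoid}
We have $C^*(G_0^\star)=K\ltimes C(K\backslash U)$. In the coordinates chosen in \cite[\S2.4]{GE2}, $K\backslash U$ is the sphere $|X|^2+Z^2=1$ in $\C\times\R$, and $K$ rotates it about the real $X$-axis with weight $2$. More precisely, if $(\zeta_n)_{n\in\Z}$ now denotes the characters of $K$, the function $T=X+\overline X$ is invariant, and the functions $T^\pm=X-\overline X\mp2Z$ satisfy $T^\pm(pk)=\zeta_{\pm2}(k)T^\pm(p)$.

For $x\in[-1,1]$, let $p_x=(\lambda(x),0)$. Let $\rho_x$ be the regular representation of the crossed product at $p_x$: on $L^2(K)$, the group $K$ acts by right translation, and a function $f$ acts as multiplication by $k\mapsto f(p_xk)$. We identify $L^2(K)$ with $\ell^2(\Z)$ by $\zeta_n\mapsto\xi_n$.

\begin{proposition}\label{Fourier1}
The formula $\Phi_1(a)(x)=\rho_x(a)$ defines an isomorphism $\Phi_1:C^*(G_0^\star)\to A$.
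\end{proposition}

\begin{proof}
Since $K$ is compact, the regular representations at all the points of the sphere are jointly faithful. Up to equivalence they depend only on the orbit, and the $p_x$ meet every orbit. So $\Phi_1$ is isometric. Let $e_n\in C^*(K)$ be the projection corresponding to $\zeta_n$. The products $ye_n$, with $y$ a word in $T$ and $T^\pm$, span a dense subspace of the crossed product. As before, the image of $\Phi_1$ is therefore generated by
$$\Phi_1(e_n)=E_{nn},\qquad\Phi_1(Te_n)=(\lambda+\lambda^{-1})E_{nn},\qquad\Phi_1(T^\pm e_n)=(\lambda-\lambda^{-1})E_{n\pm2,n}.$$
The function $\lambda-\lambda^{-1}$ vanishes exactly at $\pm1$, and $\lambda+\lambda^{-1}$ is injective. So these elements lie in $A$, and they generate it by Lemma~\ref{generation}.
\end{proof}

\section{The deformation as a continuous field}

All the fields we need are subfields of the constant field with fiber $B$.

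\begin{lemma}\label{subfield}
Let $(B_s)_{s\in S}$ be C*-subalgebras of $B$ indexed by a locally compact Hausdorff space. Suppose that each $s$ has a neighborhood $W$ such that $B_s\subset B_{s'}$ for all $s'\in W$. Then the norm-continuous maps $f:S\to B$ with $f(s)\in B_s$ for all $s$ are the continuous sections of a continuous field of C*-algebras with fibers $B_s$.
\end{lemma}

\begin{proof}
These maps form a $*$-algebra, have continuous norms and are closed under local uniform approximation. By \cite[\S\S10.1, 10.3]{Dixmier}, it remains to find one of them through a given $b\in B_s$. Take $\varphi b$, where $\varphi$ is a continuous function supported in $W$ with $\varphi(s)=1$.
\end{proof}

\subsection{Fixed quantization parameter}\label{fixedq}
For $q\neq1$ and $t\neq0$, put
$$C_{q,t}=C^*_{q^t,r}(G),\quad\Psi_{q,t}=\Phi_{q^t},\qquad C_{q,0}=C^*(G_0^\star),\quad\Psi_{q,0}=j\circ\Phi_1.$$
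The image of $\Psi_{q,t}$ is $B$, and that of $\Psi_{q,0}$ is $j(A)$. By Lemma~\ref{subfield}, the family $(C_{q,t})_{t\in\R}$ is a continuous field, in which a section $(a_t)$ is continuous when $t\mapsto\Psi_{q,t}(a_t)$ is norm-continuous.

For the upper half circle, this is the field that \cite[\S3.2]{GE2} defines over $\{q\}\times\R$. Continuity is tested there in the same representations, with the $\zeta_n$ as continuous frames, and we have only normalized these frames and used the identity $C_0(\R\times\Omega,\Kc)=C_0(\R,C_0(\Omega,\Kc))$. The parametrization of the half circle plays no role, because changing it composes all the $\Psi_{q,t}$ with one automorphism of $B$.

\subsection{The field in two parameters}\label{twoparam}
This subsection is not used in Section 4. Put $u(x)=(1-x)/(1+x)$ for $-1<x\leq1$. For each $q\neq1$, we define $\Psi_{q,t}$ using the parametrization
\begin{equation}\label{Cayley}
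\lambda(x)=\frac{2+iu(x)\log q}{2-iu(x)\log q},\qquad\lambda(-1)=-1.
\end{equation}
Let $B^+\subset B$ and $A^+\subset A$ be the ideals of functions vanishing for $x\leq-1$, and let $H=\mathrm{diag}(1,-1)\in\mathfrak g$.

For $t\neq0$, put $C_{1,t}=C^*_r(G)$. To $x\in(-1,1]$ attach the sum of the even and odd principal series whose inducing characters have differential $iu(x)/t$ at $H$, realized on $L^2(K)$. To an integer $x\geq2$ attach the two discrete series with $K$-types $F_x$ and $F_{-x}$, realized in orthonormal weight bases. The classical description of $C^*_r(G)$, see \cite[Theorem 6.8]{CCH}, says that these representations define an isomorphism $\Psi_{1,t}:C^*_r(G)\to B^+$.

Put $C_{1,0}=C^*(G_0)$. To $x\in(-1,1]$ attach the representation on $L^2(K)$ induced from the character of $\mathfrak g/\mathfrak k$ whose differential is $iu(x)$ at $H$ and $0$ on strictly upper triangular matrices. Sending this character to $p_x$ extends to a $K$-equivariant homeomorphism from the dual of $\mathfrak g/\mathfrak k$ onto the sphere minus $p_{-1}$. It identifies $C^*(G_0)$ with $\ker\rho_{-1}$, and so with $A^+$ by Proposition~\ref{Fourier1}. Composing with $j$, we get an isomorphism $\Psi_{1,0}:C^*(G_0)\to j(A^+)$.

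\begin{theorem}\label{field}
The algebras $C_{q,t}$ form a continuous field over $\R_+^*\times\R$, in which a section $(a_{q,t})$ is continuous if and only if $(q,t)\mapsto\Psi_{q,t}(a_{q,t})$ is norm-continuous.
\end{theorem}

\begin{proof}
The image of $\Psi_{q,t}$ is $B$ off the lines $q=1$ and $t=0$. It is $B^+$ on the first line and $j(A)$ on the second, except at their intersection, where it is $j(A^+)=B^+\cap j(A)$. So Lemma~\ref{subfield} applies.
\end{proof}

\begin{remark}
Formula \eqref{Cayley} reads $\lambda=q^{i\nu}$ with $\nu=\frac2{\log q}\arctan\frac{u\log q}2$. Extended by $\nu=u$ at $q=1$, the map $(q,u)\mapsto(q,\nu)$ is a homeomorphism from $\R_+^*\times[0,\infty)$ onto $\{\nu\geq0,\ |\nu\log q|<\pi\}$. This is the chart by which the classical fibers are attached in \cite[\S3.2]{GE2}. For $q<1$ it covers the lower half circle, which is why we have allowed both halves. We neither use nor reprove the geometric descriptions of the field along the two lines, for which see \cite{CHR} and \cite[\S3.3]{GE2}.
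\end{remark}

\section{The quantum Mackey analogy}

We fix $q\neq1$, either half circle, and the field of Section~\ref{fixedq}.

\subsection{The embedding and the bijection}
Define $\alpha_t=\Phi_q^{-1}\circ\Psi_{q,t}:C_{q,t}\to C^*_{q,r}(G)$. In particular,
\begin{equation}\label{alpha}
\alpha_0=\Phi_q^{-1}\circ j\circ\Phi_1.
\end{equation}
In normalized weight bases, $\alpha_0(a)$ thus acts in $V(\lambda(x))$ as $\rho_x(a)$. It acts in a discrete series with parameter of sign $\sigma$ as the restriction of $\rho_\sigma(a)$ to the $K$-types of that discrete series. For the upper half circle, this is precisely the embedding of \cite[\S4.1]{GE2}. Propositions~\ref{FourierQ} and~\ref{Fourier1} and the definition of the field give the following at once.

\begin{proposition}\label{cone}
The morphism $\alpha_0$ is injective, and $\alpha_t$ is an isomorphism for $t\neq0$. A section $(a_t)$ is continuous if and only if $t\mapsto\alpha_t(a_t)$ is norm-continuous. In other words, $(C_{q,t})_{t\in\R}$ is isomorphic to the mapping cone field of $\alpha_0$.
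\end{proposition}

\begin{theorem}\label{bijection}
Exactly one bijection $\mu$ from the spectrum of $C^*_{q,r}(G)$ to that of $C^*(G_0^\star)$ has the property that $\mu(\pi)$ is a subrepresentation of $\pi\circ\alpha_0$ for every $\pi$. It is continuous, and its inverse is not.
\end{theorem}

\begin{proof}
By \eqref{alpha} we may work with $j$. By \eqref{diagram}, the spectra are
$$\widehat B=\widehat I\sqcup\{\omega_{\sigma,m}\},\qquad\widehat A=\widehat I\sqcup\{\chi_{\sigma,n}\},$$
and composition with $j$ is the identity on $\widehat I$. In view of \eqref{branching}, the bijection which fixes $\widehat I$ pointwise and sends $\omega_{\sigma,n}$ to $\chi_{\sigma,n}$ has the required property. Conversely, any such $\mu$ fixes $\widehat I$ pointwise, and $\mu^{-1}(\chi_{\sigma,n})=\omega_{\sigma,m}$ for some $m$ with $n\in F_m$. Then $m=n$ or $|m|<|n|$, and induction on $|n|$ excludes the second case.

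Continuity is clear on the open set $\widehat I$ and at the isolated points $\omega_{\sigma,m}$ with $|m|\geq2$. Let $|m|\leq1$. The sets $N_a=\{\rho\in\widehat A:\rho(a)\neq0\}$ with $a_{mm}(\sigma)\neq0$ form a neighborhood base of $\chi_{\sigma,m}$. Given such an $a$, let $b\in B$ be $a_{mm}E_{mm}$ on $[-1,1]$ and zero elsewhere. The open set $\{\pi:\pi(b)\neq0\}$ contains $\omega_{\sigma,m}$. Each of its elements $\pi$ is the evaluation, on the block containing $m$, at a point $x\in[-1,1]$ where $a_{mm}(x)\neq0$. This number is a matrix entry of $\mu(\pi)(a)$, so $\mu(\pi)\in N_a$. Hence $\mu$ is continuous.

Lastly, $\omega_{1,2}$ is isolated and $\chi_{1,2}$ is not, since $a_{22}(1)\neq0$ implies $a_{22}(x)\neq0$ for $x$ near $1$.
\end{proof}

\subsection{The Connes--Kasparov isomorphism}

\begin{theorem}\label{CK}
The embedding $\alpha_0$ induces an isomorphism
$$\KT_*(C^*(G_0^\star))\longrightarrow\KT_*(C^*_{q,r}(G)).$$
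\end{theorem}

\begin{proof}
By \eqref{alpha} it suffices to treat $j$. By the five lemma, applied to the six-term sequences of the rows of \eqref{diagram}, it suffices to treat $\bar\jmath$.

The source and target of $\bar\jmath$ are direct sums of algebras of compact operators. Their $\KT_1$ groups vanish. Their $\KT_0$ groups are free on the classes of the rank one projections of the summands, which we denote by $\delta_{\sigma,n}$ and $d_{\sigma,m}$ respectively. By \eqref{branching},
$$\bar\jmath_*(\delta_{\sigma,n})=\sum_{m\,:\,n\in F_m}d_{\sigma,m}=d_{\sigma,n}+\sum_{m\,:\,n\in F_m,\ |m|<|n|}d_{\sigma,m}.$$
This matrix is unitriangular with respect to $|n|$, so $\bar\jmath_*$ is bijective.
\end{proof}

\begin{corollary}
Let $\mathcal C$ be the C*-algebra of continuous sections of $(C_{q,t})_{t\in[0,1]}$. Each evaluation $\mathrm{ev}_t:\mathcal C\to C_{q,t}$ is an isomorphism in K-theory, and $\KT_*(\mathrm{ev}_1)\circ\KT_*(\mathrm{ev}_0)^{-1}=\KT_*(\alpha_0)$.
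\end{corollary}

\begin{proof}
We have $\mathcal C\cong\{f\in C([0,1],B):f(0)\in j(A)\}$. The morphisms $f\mapsto f(s\,\cdot)$, $0\leq s\leq1$, retract this algebra onto its constant functions, which form a copy of $A$. On that copy, $\mathrm{ev}_0$ corresponds to the identity, and $\mathrm{ev}_t$ corresponds to $j$ for $t>0$.
\end{proof}

\begin{remark}
The proof also gives the inverse explicitly. Since $\KT_0(I)=0$, the groups $\KT_0(A)$ and $\KT_0(B)$ embed in the $\KT_0$ groups of the quotients. The inverse of $\KT_0(j)$ is the restriction of the map
$$d_{\sigma,n}\longmapsto\begin{cases}\delta_{\sigma,n}&(|n|\leq1)\\ \delta_{\sigma,n}-\delta_{\sigma,\,n-2\sgn n}&(|n|\geq2).\end{cases}$$
The boundary map $\KT_0(A/I)\to\KT_1(I)=\Z^2$ takes the difference of the ranks at the two endpoints, separately for each parity, so it is onto. Hence both $C^*(G_0^\star)$ and $C^*_{q,r}(G)$ have trivial $\KT_1$, and their $\KT_0$ is free of countably infinite rank.
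\end{remark}

\end{document}
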